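\documentclass[12pt]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb,cite}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof that four $4$-point permutations\\ do not force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of permutations is quasirandom-forcing if a large permutation must look random as soon as the members of the set appear in it with the same densities as in a random permutation. A theorem of Kr\'al', Lee and Noel asserts that a quasirandom-forcing set of $4$-point permutations has at least five elements. We give a short proof that can be checked by hand. A perturbation of the uniform permuton inside one small square reduces the problem to the six cosets of the Klein four-group, and periodic perturbations settle these.
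\end{abstract}

\section{Introduction}
\label{sec:intro}

The work of R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89} showed that a few subgraph counts can certify that a large graph behaves like a random one. Cooper~\cite{Coo04} began the corresponding theory for permutations. A sequence of permutations whose sizes tend to infinity is \emph{quasirandom} if, for every $k$, the pattern density of each $k$-point permutation tends to $1/k!$. A set $S$ of permutations is \emph{quasirandom-forcing} if this convergence for the members of $S$ already implies quasirandomness.

Answering a question of Graham, Kr\'al' and Pikhurko~\cite{KraP13} proved that the set of all $4$-point permutations is quasirandom-forcing. In the language of independence tests, this goes back to Yanagimoto~\cite{Yan70}. Eight $4$-point permutations suffice, as shown by Bergsma and Dassios~\cite{BerD14} and by Chan et al.~\cite{ChaKNPSV20}, and Crudele, Dukes and Noel~\cite{CruDN24} found a forcing set of six permutations of sizes three and four. In the other direction, Kure\v cka~\cite{Kur22} proved that three permutations never suffice. We refer to~\cite{BorFW26} for a recent survey. Our subject is the following theorem of Kr\'al', Lee and Noel~\cite{KraLN24}.

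\begin{theorem}
\label{thm:main}
No set of at most four $4$-point permutations is quasirandom-forcing.
\end{theorem}

The argument in~\cite{KraLN24} lists the nineteen quadruples, up to symmetry, whose densities have linearly dependent gradients at the uniform permuton. Seventeen of them are treated by computing the eigenvalues of Hessian matrices of order up to $36$. The other two are treated by analyzing computer-generated polynomials that come from permutations of sizes $32$ and $20$. The proof below needs no list of quadruples, no eigenvalues and no computer. It also avoids a symmetry claim in~\cite[Section~8]{KraLN24} that does not hold as stated (see Section~\ref{sec:concl}).

We keep two ideas from earlier work. Gradients are described by permutation matrices, as in~\cite{ChaKNPSV20,Kur22}. A linear dependency among them is overcome by making a second-order term take both signs, as in~\cite{KraLN24}. The simplification comes from the choice of perturbations: ours are small in scale rather than in amplitude, and their effect can be written down explicitly.

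In Section~\ref{sec:indep}, we show how to correct small errors in densities with independent gradients (Theorem~\ref{thm:independent}). In Section~\ref{sec:general}, we treat all dependent quadruples other than the cosets of the Klein four-group at once (Theorem~\ref{thm:noncoset}). In Section~\ref{sec:cosets}, we reduce the problem for a coset to two strict inequalities, which are easy to satisfy for four of the six cosets (Theorem~\ref{thm:four}). The last two cosets take one count each (Theorems~\ref{thm:special1} and~\ref{thm:special2}). Since every superset of a quasirandom-forcing set is quasirandom-forcing, these five theorems together prove Theorem~\ref{thm:main}.

\section{Notation}
\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$. A \emph{quadruple} is a set of four $4$-point permutations. A \emph{descent} of a permutation $\pi$ is an index $i$ with $\pi(i)>\pi(i+1)$, and an \emph{ascent} is one with $\pi(i)<\pi(i+1)$. The Klein four-group
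\[V=\{1234,2143,3412,4321\}\]
is an abelian normal subgroup of $S_4$, and the coset of $abcd$ is $\{abcd,badc,cdab,dcba\}$. The six cosets are $V$, $1243V$, $1324V$, $1342V$, $1423V$ and $1432V$.

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals, and $\lambda$ denotes the uniform one. We say that $k$ points with distinct $x$-coordinates and distinct $y$-coordinates \emph{form} the permutation $\pi$ if the $i$-th point from the left is the $\pi(i)$-th from the bottom for every $i\in[k]$. The probability that $k$ independent points sampled from a permuton $\mu$ form $\pi$ is denoted by $d(\pi,\mu)$. For a $4$-point permutation $\pi$ and a quadruple $S$, put
\[h_\pi(\mu)=d(\pi,\mu)-\frac1{24}\qquad\mbox{and}\qquad d(S,\mu)=\sum_{\pi\in S}d(\pi,\mu).\]
Hoppen et al.~\cite{HopKMRS13} proved that a permuton is determined by its densities, and that these are the limits of the pattern densities in some sequence of permutations with sizes tending to infinity. So, to show that $S$ is not quasirandom-forcing, it is enough to find a permuton $\mu\ne\lambda$ with $h_\pi(\mu)=0$ for all $\pi\in S$. The only other result that we quote is the following.

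\begin{theorem}[Poincar\'e--Miranda Theorem, see~\cite{Vra89}]
\label{thm:PM}
Let $F:\prod_{i\in[n]}[a_i,b_i]\to\RR^n$ be continuous. If, for each $i\in[n]$, we have $F_i\le0$ on the face $x_i=a_i$ and $F_i\ge0$ on the face $x_i=b_i$, then $F$ has a zero.
\end{theorem}

For a finite signed measure $\gamma$ on $[0,1]^2$, let $\|\gamma\|$ be its total variation norm, and let $\|\gamma\|_\square\le\|\gamma\|$ be the supremum of $|\gamma(R)|$ over all products $R$ of two intervals. Let $D_\pi(\gamma_1,\ldots,\gamma_4)$ be the $(\gamma_1\times\cdots\times\gamma_4)$-measure of the set of $4$-tuples of points that form $\pi$. This function is symmetric and multilinear, and $d(\pi,\mu)=D_\pi(\mu,\mu,\mu,\mu)$. When three points are fixed, the points that complete them to $\pi$ fill at most $16$ disjoint rectangles. Hence
\[|D_\pi(\gamma_1,\gamma_2,\gamma_3,\gamma_4)|\le16\,\|\gamma_1\|_\square\,\|\gamma_2\|\,\|\gamma_3\|\,\|\gamma_4\|.\]
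The \emph{gradient} of $\pi$ is the linear functional $L_\pi(\gamma)=4D_\pi(\gamma,\lambda,\lambda,\lambda)$, which is thus $O(\|\gamma\|_\square)$. Expanding by multilinearity and replacing $\mu$ with $\lambda$ one argument at a time, we obtain for all permutons $\mu$ and $\mu+\gamma$ that $h_\pi(\mu)=O(\|\mu-\lambda\|_\square)$ and
\begin{equation}
h_\pi(\mu+\gamma)=h_\pi(\mu)+L_\pi(\gamma)+O\left(\|\gamma\|\,\|\mu-\lambda\|_\square+\|\gamma\|^2\right).
\label{eq:expand}
\end{equation}

For $i\in[n]$, let $b^n_i(x)=\binom{n-1}{i-1}x^{i-1}(1-x)^{n-i}$. This is the probability that exactly $i-1$ of $n-1$ independent uniform numbers in $[0,1]$ are below $x$. The polynomials $b^n_1,\ldots,b^n_n$ are linearly independent and sum to $1$. Let $A_\pi$ be the matrix with ones at the entries $(i,\pi(i))$ and zeros elsewhere, and let $B_\pi$ be obtained from it by subtracting $1/4$ from every entry. The point $(x,y)$ and three uniform points form $\pi$ with probability $\frac16\sum_ib^4_i(x)b^4_{\pi(i)}(y)$. Therefore, if $\gamma$ has total mass zero, then
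\begin{equation}
L_\pi(\gamma)=\frac23\sum_{i,j\in[4]}B_\pi(i,j)\int b^4_i(x)b^4_j(y)\dd\gamma.
\label{eq:gradient}
\end{equation}

\section{Linearly independent gradients}
\label{sec:indep}

The next lemma adjusts the densities of a permuton that is close to $\lambda$ on rectangles. From now on, $N$ is a sufficiently large integer.

\begin{lemma}
\label{lem:correct}
Let $\pi_1,\ldots,\pi_m$ be $4$-point permutations such that $B_{\pi_1},\ldots,B_{\pi_m}$ are linearly independent. To each permuton $\mu$ with $\|\mu-\lambda\|_\square\le4N^{-2}$ and each $t\in[-N^{-3},N^{-3}]^m$ one can assign a permuton $\mu^t\ne\lambda$, continuously in $(\mu,t)$ with respect to total variation, so that
\[h_{\pi_i}(\mu^t)=t_i+O(N^{-4})\mbox{ for all $i\in[m]$}\quad\mbox{and}\quad\|\mu^t-\mu\|=O\Bigl(N^{-3}+\max_{i\in[m]}|h_{\pi_i}(\mu)|\Bigr).\]
The implied constants do not depend on $N$, $\mu$ or $t$.
\end{lemma}

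\begin{proof}
Take cubic polynomials $p_1,\ldots,p_4$ with $\int_0^1b^4_ip_j=\delta_{ij}$. Summing over $i$ gives $\int_0^1p_j=1$. Any matrix $Z$ in the span of $B_{\pi_1},\ldots,B_{\pi_m}$ has zero row and column sums, so the signed measure $\gamma$ with density $\sum_{i,j}Z(i,j)p_i(x)p_j(y)$ has zero marginals. By~\eqref{eq:gradient}, it satisfies $L_\pi(\gamma)=\frac23\sum_{i,j}B_\pi(i,j)Z(i,j)$. Linear independence now provides signed measures $\gamma_1,\ldots,\gamma_m$ of this form with $L_{\pi_i}(\gamma_j)=\delta_{ij}$. Let $K$ bound the absolute values of their densities.

Set $r_i=t_i-h_{\pi_i}(\mu)$ and $a=K\sum_i|r_i|$; these numbers are $O(N^{-2})$. With $\iota$ denoting the uniform probability measure on the diagonal $x=y$, define
\[\mu^t=(1-a-N^{-5})\mu+\Bigl(a\lambda+\sum_{i\in[m]}r_i\gamma_i\Bigr)+N^{-5}\iota.\]
The three summands are non-negative, so $\mu^t$ is a permuton. It gives positive mass to the diagonal, so it is not $\lambda$. Continuity and the bound on $\|\mu^t-\mu\|$ are clear from the definition. Finally,
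\[L_{\pi_i}(\mu^t-\mu)=r_i+aL_{\pi_i}(\lambda-\mu)+O(N^{-5})=r_i+O(N^{-4}),\]
and~\eqref{eq:expand} gives $h_{\pi_i}(\mu^t)=t_i+O(N^{-4})$.
\end{proof}

As a first consequence, we recover a criterion of Kure\v cka~\cite{Kur22}.

\begin{theorem}
\label{thm:independent}
A quadruple $S$ for which the matrices $B_\pi$, $\pi\in S$, are linearly independent is not quasirandom-forcing.
\end{theorem}

\begin{proof}
Let $S=\{\pi_1,\ldots,\pi_4\}$. By Lemma~\ref{lem:correct}, the map $t\mapsto(h_{\pi_i}(\lambda^t))_{i\in[4]}$ on $[-N^{-3},N^{-3}]^4$ satisfies the assumptions of Theorem~\ref{thm:PM}. A zero $t$ of this map gives the required permuton $\lambda^t$.
\end{proof}

\section{Linearly dependent gradients---general arguments}
\label{sec:general}

A \emph{dependency} of a quadruple $S$ is a non-zero vector $c\in\RR^S$ with $\sum_{\pi\in S}c_\pi B_\pi=0$. We write $h_c=\sum_{\pi\in S}c_\pi h_\pi$. By~\eqref{eq:gradient}, the gradients cancel when $h_c$ is expanded as in~\eqref{eq:expand}. To describe the next term, we associate with $\pi$ the $(3\times3)$-matrix
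\[M_\pi(i,j)=\begin{cases}
+1&\mbox{if $(\pi(i),\pi(i+1))=(j,j+1)$,}\\
-1&\mbox{if $(\pi(i),\pi(i+1))=(j+1,j)$,}\\
0&\mbox{otherwise,}
\end{cases}\]
and we set $M_c=\sum_{\pi\in S}c_\pi M_\pi$. The two cases in the proof of the next lemma are those of~\cite[Section~4]{KraLN24}.

\begin{lemma}
\label{lem:classify}
Every entry of a dependency $c$ of a quadruple $S$ is non-zero. If $M_c$ is the zero matrix, then $S$ is a coset of $V$.
\end{lemma}

\begin{proof}
All entries of $\sum c_\pi A_\pi$ have the same value. Suppose first that it is non-zero. Then the four matrices $A_\pi$ cover each of the sixteen entries exactly once, and all $c_\pi$ are equal. For $i\in[3]$, the rule $\sigma_i(\pi(i))=\pi(i+1)$, $\pi\in S$, defines a permutation $\sigma_i$ of $[4]$ without fixed points. If $M_c=0$, then $\sigma_i(j)=j+1$ holds exactly when $\sigma_i(j+1)=j$. This prevents $\sigma_i$ from being a $4$-cycle, because one of the two neighbors of $2$ on such a cycle is $1$ or $3$. So $\sigma_i\in V$. Given $\pi,\pi'\in S$, choose $v\in V$ with $v(\pi(1))=\pi'(1)$. Since $v$ commutes with each $\sigma_i$, we get $v(\pi(i))=\pi'(i)$ for all $i$ by induction. Thus $S$ is a coset of $V$.

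Suppose next that $\sum c_\pi A_\pi=0$. Each position $i\in[4]$ partitions the permutations with $c_\pi\ne0$ according to the value $\pi(i)$. The coefficients in a class sum to zero, so no class is a singleton. As the permutations are distinct, some position yields more than one class. Hence all four coefficients are non-zero, and every such position splits $S$ into two pairs.

It remains to show that $M_c\ne0$ in this case. Let position $i$ split $S$ into $\{\pi_1,\pi_2\}$ and $\{\pi_3,\pi_4\}$. The same split occurs at a second position, namely the one where $\pi_3$ takes the value $\pi_1(i)$. A position where $\pi_1$ and $\pi_2$ differ gives another split, which likewise occurs twice. This accounts for all four positions, so some consecutive positions $k$ and $k+1$ give different splits into pairs. Let $P$ and $Q$ be the two-element sets of values taken at these positions. As $\pi$ ranges over $S$, the pair $(\pi(k),\pi(k+1))$ takes each value in $P\times Q$ once. In particular, $P$ and $Q$ partition $[4]$, and there is $j\in[3]$ such that exactly one of $j$ and $j+1$ is in $P$. Then exactly one $\pi\in S$ has $M_\pi(k,j)\ne0$, and so $M_c\neq0$.
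\end{proof}

Call a sequence $(\mu_N)$ of permutons \emph{admissible} for $S$ if
\[\|\mu_N-\lambda\|_\square\le4N^{-2}\qquad\mbox{and}\qquad h_\pi(\mu_N)=O(N^{-3})\mbox{ for all }\pi\in S.\]

\begin{lemma}
\label{lem:signs}
Let $c$ be a dependency of a quadruple $S$. If there are admissible sequences $(\mu_N^-)$ and $(\mu_N^+)$ such that $\lim N^4h_c(\mu_N^-)<0<\lim N^4h_c(\mu_N^+)$, then $S$ is not quasirandom-forcing.
\end{lemma}

\begin{proof}
Let $S=\{\pi_1,\ldots,\pi_4\}$. The matrices $B_{\pi_1}$, $B_{\pi_2}$ and $B_{\pi_3}$ are linearly independent by Lemma~\ref{lem:classify}. Apply Lemma~\ref{lem:correct} with $m=3$ to the permutons $\nu_s=(1-s)\mu_N^-+s\mu_N^+$, and define
\[F(t,s)=\bigl(h_{\pi_1}(\nu_s^t),h_{\pi_2}(\nu_s^t),h_{\pi_3}(\nu_s^t),h_c(\nu_s^t)\bigr)\qquad\mbox{on }[-N^{-3},N^{-3}]^3\times[0,1].\]
For $i\in[3]$, we have $F_i=t_i+O(N^{-4})$. For $s\in\{0,1\}$, admissibility gives $\|\nu_s^t-\nu_s\|=O(N^{-3})$, and so $F_4=h_c(\nu_s)+O(N^{-5})$ by~\eqref{eq:expand}. Thus $F_4$ is negative when $s=0$ and positive when $s=1$. By Theorem~\ref{thm:PM}, the map $F$ has a zero $(t,s)$. Since $c_{\pi_4}\ne0$, all four functions $h_{\pi_i}$ vanish at $\nu_s^t\ne\lambda$.
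\end{proof}

\begin{theorem}
\label{thm:noncoset}
A quadruple $S$ that has a dependency and is not a coset of $V$ is not quasirandom-forcing.
\end{theorem}

\begin{proof}
Let $c$ be a dependency and put $m_\pi(x,y)=\sum_{i,j\in[3]}M_\pi(i,j)b^3_i(x)b^3_j(y)$. As $M_c\ne0$ by Lemma~\ref{lem:classify}, we can fix $(x,y)\in(0,1)^2$ with $\sum c_\pi m_\pi(x,y)\ne0$. Let $R$ be the axis-parallel square of side $1/N$ centered at $(x,y)$. Let $\eta$ be the uniform probability measure on the increasing diagonal of $R$ minus the uniform probability measure on $R$. Then $\mu_N=\lambda+N^{-2}\eta$ is a permuton. The integrands in~\eqref{eq:gradient} vary by $O(1/N)$ on $R$, so $L_\pi(\eta)=O(1/N)$, and $(\mu_N)$ is admissible by~\eqref{eq:expand}. Since the gradients cancel in $h_c$,
\[h_c(\mu_N)=6N^{-4}\sum_{\pi\in S}c_\pi D_\pi(\eta,\eta,\lambda,\lambda)+O(N^{-6}).\]

Fix two points of $R$ that form $12$ or $21$, and add two uniform points. With probability $1-O(1/N)$, the new points avoid the horizontal and vertical strips through $R$. The fixed points take the positions $\{i,i+1\}$ and the values $\{j,j+1\}$ with probability $b^3_i(x)b^3_j(y)+O(1/N)$, and the new points are then equally likely to form $12$ or $21$. Moreover, the set of pairs forming $12$ has $(\eta\times\eta)$-measure $1-2\cdot\frac23+\frac12=\frac16$, and the set of pairs forming $21$ has measure $-\frac16$. Therefore $D_\pi(\eta,\eta,\lambda,\lambda)=\frac1{12}m_\pi(x,y)+O(1/N)$, and
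\[\lim_{N\to\infty}N^4h_c(\mu_N)=\frac12\sum_{\pi\in S}c_\pi m_\pi(x,y)\ne0.\]
Using the decreasing diagonal of $R$ instead exchanges $\frac16$ with $-\frac16$, and so it reverses the sign of the limit. Lemma~\ref{lem:signs} completes the proof.
\end{proof}

\section{Linearly dependent gradients---the six cosets}
\label{sec:cosets}

Let $S$ be a coset of $V$. The matrices $A_\pi$, $\pi\in S$, sum to the all one matrix. So $c=(1,1,1,1)$ is a dependency, and $h_c(\mu)=d(S,\mu)-1/6$.

For a permuton $\nu$, the \emph{tiling} $\nu^{(N)}$ is the permuton that has a scaled copy of $\nu$ of mass $N^{-2}$ in each cell of the $N\times N$ grid. Sample points $(x_1,y_1),\ldots,(x_4,y_4)$ independently from $\nu$, and put
\[X_{ij}=\sgn(x_j-x_i),\quad Y_{ij}=\sgn(y_j-y_i),\quad X=\sum_{i\in[3]}X_{i,i+1},\quad Y_\pi=\sum_{i\in[3]}Y_{\pi^{-1}(i),\pi^{-1}(i+1)}.\]
We call $\nu$ \emph{balanced} for $S$ if $\EE[XY_\pi]=0$ for all $\pi\in S$. In each coordinate, tiling acts on the sample as an inverse riffle shuffle, and formula~\eqref{eq:shuffle} below is that of Bayer and Diaconis~\cite{BayD92}.

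\begin{lemma}
\label{lem:tiling}
For every coset $S$ of $V$ and every permuton $\nu$,
\[d\bigl(S,\nu^{(N)}\bigr)-\frac16=N^{-4}\left(d(S,\nu)-\frac16\right).\]
If $\nu$ is balanced for $S$, then the sequence $(\nu^{(N)})$ is admissible for $S$.
\end{lemma}

\begin{proof}
A sample from $\nu^{(N)}$ is given by $x_i'=(k_i+x_i)/N$ and $y_i'=(\ell_i+y_i)/N$, where all $k_i$ and $\ell_i$ are independent and uniform in $\{0,\ldots,N-1\}$. We have $x_1'<\cdots<x_4'$ exactly when $k_1\le\cdots\le k_4$ and $k_i<k_{i+1}$ for each $i$ with $x_i>x_{i+1}$. Given the sample from $\nu$, if there are $e$ such indices $i$, then this event has probability
\begin{equation}
q_e=N^{-4}\binom{N+3-e}{4}=\frac1{24}+\frac{3-2e}{12N}+O(N^{-2}).
\label{eq:shuffle}
\end{equation}

Let $\alpha\in S_4$ map the rank of $x_i'$ to the rank of $x_i$ for each $i$, and define $\beta$ in the same way for the $y$-coordinates. If the sample from $\nu$ forms $\sigma$, then the new sample forms $\beta^{-1}\sigma\alpha$. The permutations $\alpha$, $\beta$ and $\sigma$ are independent, and each of $\alpha$ and $\beta$ equals a given permutation with $e$ descents with probability $q_e$. A coset other than $V$ contains neither $1234$ nor $4321$ and is closed under reversal, so it has two members with one descent and two members with two. It therefore contains $\alpha$ with probability
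\[2q_1+2q_2=\frac{1-N^{-2}}6.\]
In other words, the image of $\alpha$ in the group $S_4/V$ can be generated by taking the identity with probability $N^{-2}$ and a uniformly random element otherwise. The same holds for $\beta$. Hence $d(S,\nu^{(N)})=N^{-4}d(S,\nu)+(1-N^{-4})/6$, which is the first claim.

Since $\nu$ has uniform marginals, $\nu^{(N)}$ and $\lambda$ agree on the intersection of a rectangle with any cell that contains none of its corners. Thus $\|\nu^{(N)}-\lambda\|_\square\le4N^{-2}$. Let $P$ and $Q$ be the conditional probabilities, given the sample from $\nu$, that $x_1'<\cdots<x_4'$ and that $y'_{\pi^{-1}(1)}<\cdots<y'_{\pi^{-1}(4)}$, respectively. By symmetry among the four points, $\EE P=\EE Q=1/24$ and $d(\pi,\nu^{(N)})=24\,\EE[PQ]$. The quantity $3-2e$ in~\eqref{eq:shuffle} equals $X$ for $P$ and $Y_\pi$ for $Q$, so
\[h_\pi\bigl(\nu^{(N)}\bigr)=24\,\EE\left[\left(P-\frac1{24}\right)\left(Q-\frac1{24}\right)\right]=\frac{\EE[XY_\pi]}{6N^2}+O(N^{-3}).\]
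This proves the second claim.
\end{proof}

Lemmas~\ref{lem:signs} and~\ref{lem:tiling} combine as follows.

\begin{corollary}
\label{cor:coset}
A coset $S$ of $V$ is not quasirandom-forcing if there are permutons $\nu^-$ and $\nu^+$, both balanced for $S$, such that $d(S,\nu^-)<1/6<d(S,\nu^+)$.
\end{corollary}

Balance is easy to check. Let $\tau=\EE[X_{12}Y_{12}]$ and $\rho=\EE[X_{12}Y_{13}]$; up to scaling, these are the rank correlations of Kendall and Spearman. The expectation $\EE[X_{ij}Y_{k\ell}]$ equals $\pm\tau$, $\pm\rho$ or $0$ when $\{i,j\}$ and $\{k,\ell\}$ share two, one or no elements, respectively. Both $\tau$ and $\rho$ are preserved by exchanging the coordinates, and both change sign under reflection in the line $x=1/2$ or $y=1/2$. Consequently, \emph{a permuton that is invariant under one of these two reflections, or under a quarter turn of the square, is balanced for every coset.}

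Let $\Lambda$ be the uniform probability measure on the two segments that join $(1/2,1)$ to $(0,0)$ and to $(1,0)$. It is balanced for every coset by symmetry. In a sample of four points from $\Lambda$, each of the three lower points lies to the left or to the right of the highest point, independently and with equal probability. So each of
\[1234,\ 4321,\qquad1243,\ 3421,\qquad1342,\ 2431,\qquad1432,\ 2341\]
has density $1/8$, and
\begin{equation}
d(S,\Lambda)=\begin{cases}
1/4&\mbox{if $S$ is $V$, $1243V$, $1342V$ or $1432V$,}\\
0&\mbox{if $S$ is $1324V$ or $1423V$.}
\end{cases}
\label{eq:Lambda}
\end{equation}
For each coset, it remains to find one balanced permuton on the other side of $1/6$.

\begin{theorem}
\label{thm:four}
None of the cosets $1342V$, $1423V$, $1243V$ and $1432V$ is quasirandom-forcing.
\end{theorem}

\begin{proof}
We use Corollary~\ref{cor:coset} with $\Lambda$ as one of the two permutons. Exchanging the coordinates inverts permutations, and so it swaps $1342V$ with $1423V$. Hence the transpose of $\Lambda$ serves as the second permuton for both of these cosets.

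For $1243V$, take the uniform probability measure on the two diagonals of the square, which is balanced by symmetry. In any sample, the point farthest from the center is extreme in both coordinates. It follows that four points form $1243$ exactly when the two farthest lie on the lower left half-diagonal and the third farthest lies on the decreasing diagonal. This has probability $\frac14\cdot\frac14\cdot\frac12$. The other members of the coset are images of $1243$ under symmetries of the square, so the coset has density $1/8<1/6$.

For $1432V=\{1432,4123,3214,2341\}$, take the uniform probability measure on the five cells of the $5\times5$ grid along the increasing diagonal. A sample can form a member of this coset only if at least three of its points share a cell, which has probability $(5+80)/625<1/6$. For this permuton, $\tau=4/5$ and
\[\rho=\EE[(1-2x_1)(1-2y_1)]=\frac15\cdot\frac{16+4+0+4+16}{25}=\frac8{25}.\]
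Therefore
\[\EE[XY_{1432}]=\EE[(X_{12}+X_{23}+X_{34})(Y_{14}+Y_{43}+Y_{32})]=5\rho-2\tau=0.\]
The other members of the coset arise from $1432$ by reversing the order of the positions, the values or both, and each reversal changes only the sign of $\EE[XY_\pi]$. So the permuton is balanced for $1432V$.
\end{proof}

\section{First exceptional coset}
\label{sec:special1}

For the last two cosets, we follow~\cite{KraLN24} in using permutons that are invariant under a quarter turn. The \emph{cells} of an $n$-point permutation $w$ are the cells $(i,w(i))$ of the $n\times n$ grid, and we name each of them by its value $w(i)$. Let $\zeta_k$ be the uniform probability measure on the decreasing diagonals of the cells of $12\cdots k$. Two points sampled from $\zeta_k$ form $21$ exactly when they share a cell.

\begin{theorem}
\label{thm:special1}
The coset $V=\{1234,2143,3412,4321\}$ is not quasirandom-forcing.
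\end{theorem}

\begin{proof}
A quarter turn permutes the cells of $2413$ in the cycle $2,4,3,1$. Put a copy of $\zeta_4$ of mass $1/4$ in cell $2$, and put its rotated images in the other three cells. The resulting permuton $\nu$ is balanced. By~\eqref{eq:Lambda} and Corollary~\ref{cor:coset}, it is enough to show that $d(V,\nu)<1/6$. We have
\[d(21,\zeta_4)=\frac14,\quad d(123,\zeta_4)=\frac38,\quad d(321,\zeta_4)=\frac1{16},\quad d(V,\zeta_4)=\frac{24+36+0+4}{256}=\frac14.\]
There are $4^4$ equally likely assignments of four points to the cells of $2413$. We sum, over these assignments, the probability that the points form a member of $V$. Since $V$ is invariant under a quarter turn, a cell that holds more points than any other may be taken to be cell $2$, at the cost of a factor $4$.
\begin{itemize}
\item \emph{Four points in one cell.} The contribution is $4\cdot\frac14=1$.
\item \emph{Three points in one cell.} The points in cell $2$ must form $123$ if the fourth point is in cell $4$ or $3$, and $321$ if it is in cell $1$. The contribution is $4\cdot4\cdot\left(2\cdot\frac38+\frac1{16}\right)=13$.
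\item \emph{Two points in each of two cells.} The two pairs must form the same permutation. This has probability $\frac58$ for the two pairs of opposite cells and $\frac38$ for the other four pairs of cells. The contribution is $6\cdot\left(2\cdot\frac58+4\cdot\frac38\right)=\frac{33}2$.
\item \emph{Three occupied cells.} Let cell $2$ hold two points. If cell $1$ is occupied, we get one of $2341$, $3241$, $2314$ and $3214$, none of which is in $V$. Otherwise we get $1243$ or $2143$, the latter with probability $\frac14$. The contribution is $4\cdot12\cdot\frac14=12$.
\item \emph{Four occupied cells.} The points form $2413\notin V$.
\end{itemize}
The total is $85/2$, and so $d(V,\nu)=85/512<1/6$.
\end{proof}

\section{Second exceptional coset}
\label{sec:special2}

The construction for the last coset starts from $w=369258147$. One of the $20$-point permutations in~\cite[Section~8]{KraLN24} is an inflation of $w$, which suggested this choice.

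\begin{theorem}
\label{thm:special2}
The coset $S=\{1324,2413,3142,4231\}$ is not quasirandom-forcing.
\end{theorem}

\begin{proof}
We first count the copies of members of $S$ in $w$. Index the entries of $w$ by pairs $(a,b)\in[3]^2$, where $(a,b)$ has position $3(a-1)+b$ and value $3b+1-a$. The entry $(a',b')$ is to the right of and above $(a,b)$ exactly when $a\le a'$ and $b<b'$. It is to the right of and below $(a,b)$ exactly when $a<a'$ and $b\ge b'$. Hence the copies of $\pi$ correspond to the pairs of chains
\[a_1\le a_2\le a_3\le a_4\qquad\mbox{and}\qquad b_{\pi^{-1}(1)}\le b_{\pi^{-1}(2)}\le b_{\pi^{-1}(3)}\le b_{\pi^{-1}(4)}\]
in $[3]$ such that the first is strict at each descent of $\pi$ and the second is strict at each ascent of $\pi^{-1}$. A chain with one prescribed strict inequality can be chosen in five ways, and a chain with two in one way. So $1324$, $2413$, $3142$ and $4231$ have $5$, $25$, $1$ and $5$ copies, respectively, or $36$ in total.

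A quarter turn fixes cell $5$ of $w$ and permutes the other cells in the cycles $3,9,7,1$ and $6,8,4,2$. Put copies of $\lambda$, $\zeta_2$ and $\zeta_1$, each of mass $1/9$, in cells $5$, $3$ and $6$, respectively, and fill the other six cells by rotation. The resulting permuton $\nu$ is balanced. By~\eqref{eq:Lambda} and Corollary~\ref{cor:coset}, it is enough to show that $d(S,\nu)>1/6$.

Samples that occupy four different cells contribute $24\cdot36=864$ to $9^4d(S,\nu)$. In each event of the following table, the sample forms $1324$; the third row uses $d(132,\zeta_2)=3/8$. The last column gives the number of distinct images of the event under the four rotations.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline
points sharing a cell&other points&$9^4\cdot{}$probability&images\\
\hline
two in $6$, forming $21$&one in $3$; one in $7$, $8$ or $9$&$3\cdot12=36$&$4$\\
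two in $5$, forming $21$&one in $2$ or $3$; one in $7$ or $8$&$4\cdot12\cdot\frac12=24$&$2$\\
three in $3$, forming $132$&one in any of $4,\ldots,9$&$6\cdot4\cdot\frac38=9$&$4$\\
three in $5$, forming $132$&one in $7$ or $8$&$2\cdot4\cdot\frac16=\frac43$&$4$\\
\hline
\end{tabular}
\end{center}
These fourteen events are pairwise disjoint, and $S$ is invariant under rotation. Therefore
\[9^4d(S,\nu)\ge864+144+48+36+\frac{16}3>1097>\frac{9^4}6.\qedhere\]
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

In the July 2024 version of~\cite{KraLN24}, the treatment of the quadruple in Theorem~\ref{thm:special2} deduces $d(2413,\mu)=d(3142,\mu)$ from the rotational symmetry of $\mu$. However, a quarter turn fixes each of $2413$ and $3142$, so the deduction is not valid. For instance, the permutation $369258147$ is invariant under a quarter turn, and it contains $25$ copies of $2413$ and only one of $3142$. Our proof needs no equality between individual densities in the permuton $\nu$, since they are adjusted after tiling by Lemma~\ref{lem:correct}.

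Kr\'al', Lee and Noel conjecture that a quasirandom-forcing set of $4$-point permutations has at least eight elements, and that one with permutations of arbitrary sizes has at least six. We do not settle either conjecture. The proof of Lemma~\ref{lem:signs} works for any number of $4$-point permutations whose dependency is unique up to scaling, but larger sets can have several independent dependencies. For permutations of different sizes, the possible dependencies are studied in~\cite{CooD26,CruDN24}.

\end{document}
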